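\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\der}{\stackrel{*}{\Rightarrow}}
\newcommand{\eps}{\varepsilon}

\title{On $LR(k)$-parsers of linear size\\ and the optimal parsing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical parser of an $LR(k)$-grammar $G$ runs in linear time but can be exponentially large. Blum's extended parser needs time $O(ld+k|G|n)$, where $n$ is the length of the input and $ld$ the length of its derivation. Its size is $O(|G|+\#LA\,|N|k^2)$, where $N$ is the set of nonterminals and the number $\#LA$ of lookaheads can be exponential in $k$. We remove the second term. For every $k\ge1$ and every $LR(k)$-grammar we construct, in time $O(|G|)$, a one pass parser of size $O(|G|)$ with parsing time $O(ld+k|G|n)$. We also show that, unless the Strong Exponential Time Hypothesis fails, no parser which can be generated in polynomial time improves the factor $k|G|$ polynomially. Under the same hypothesis, membership for unambiguous grammars cannot be decided in time $|G|^{O(1)}n^{2-\eps}$.
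\end{abstract}

\section{Introduction}

Knuth's $LR(k)$-grammars \cite{Kn} can be parsed in one pass and in linear time. The price is the size of the parser: Ukkonen \cite{Uk} has shown that deterministic pushdown parsers can require exponential size already for $k=0$. Blum \cite{Bl} avoids this bound by letting the parser work on a graph instead of a pushdown store. For an $LR(k)$-grammar $G$ with nonterminals $N$ and terminals $\Sigma$, his best parser has size
$$O(|G|+\min\{\#LA\,|N|k^2,\ |\Sigma|^k|N|k\}),$$
working space $O(|G|n)$ and parsing time $O(ld+k|G|n)$. The number $\#LA$ of relevant lookaheads can be as large as $|\Sigma|^k$. Leo's variant \cite{Leo} of Earley's algorithm \cite{Ea} needs no tables and runs in linear time for each fixed $LR(k)$-grammar. However, its time per input symbol can be exponential in $k$ for grammars of size $O(k^2)$; see the end of Section 6. This leaves two questions. Can a parser with Blum's time bound be as small as the grammar? And is the factor $k|G|$, which the canonical parser does not pay, necessary?

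We answer both questions positively, the second one conditionally. Our parser stores only $k$ and a normal form of $G$. It has size $O(|G|)$, which is optimal, and stops at the first erroneous input symbol. Its working space is $O(|G|(n+k^2))$, which is Blum's bound as soon as $n\ge k^2$. It keeps a chart for at most $2k$ input symbols and looks into the stack only until it has found one way to continue the input. The $LR(k)$-property guarantees that the stack entries it passes are about to be reduced, and this pays for the search. The chart is maintained by the known technique for unambiguous grammars \cite{Ea,KT,Ma}. Computing $LR(0)$-information during the parse is also a known idea \cite{Bl,HKR}.

For the second question we assume the Strong Exponential Time Hypothesis (SETH) \cite{IP}. We show that after polynomial preprocessing of the grammar, not even membership can be decided in time $k^{1-\eps}|G|^{O(1)}n$, $k^{O(1)}|G|^{1-\eps}n$ or $O((k+|G|)n)$. For parsers which locate the first error, we obtain a matching bound for every polynomial relation between $k\le n$, $|G|$ and $n$, including $k=1$.

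The obstacle is that a reduction has to produce a grammar which is unambiguous on \emph{all} words. The lower bounds for general context-free parsing \cite{Lee,ABV} do not provide this. For finite automata, Chistikov, Pi\'orkowski, Rino and van der Merwe \cite{CPRM} prove hardness when the given word has at most one accepting run, and leave the unambiguous case open. In our grammars, two different parse trees of a word would together certify that a part of the word is well formed, although neither tree does so alone. As a by-product, Earley's exponent 2 for unambiguous grammars is optimal under SETH when the grammar is part of the input. For the state of this problem for a fixed grammar, see Inaba \cite{In}.

Only elementary facts about $LR(k)$-grammars are needed; they can be found in \cite{AhUl}.

\section{Basic Notations}

Let $G=(V,\Sigma,P,S)$ be a context-free grammar with nonterminals $N=V\setminus\Sigma$. Its \emph{size} is $|G|=\sum_{A\to\alpha\in P}(1+|\alpha|)$. It is \emph{reduced} if every symbol occurs in a parse tree of some word of $L(G)$. A grammar with nonempty language can be reduced in linear time. For $w\in\Sigma^*$, we write $w^R$ for the reversal of $w$ and $FIRST_k(w)$ for its prefix of length $\min\{k,|w|\}$.

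A reduced grammar is $LR(k)$ if $S\stackrel{+}{\Rightarrow}S$ is impossible and any two rightmost derivations
$$S\der\alpha Aw\Rightarrow\alpha\beta w,\qquad S\der\gamma Bx\Rightarrow\alpha\beta y$$
with $w,x,y\in\Sigma^*$ and $FIRST_k(w)=FIRST_k(y)$ satisfy $\alpha=\gamma$, $A=B$ and $x=y$. Taking $y=w$ shows that such a grammar is unambiguous. In a reduced unambiguous grammar, every symbol has at most one derivation tree for any given word.

A \emph{parser} outputs the rightmost derivation of its input in reverse order, or reports an error. We write $ld$ for the length of this derivation and put $ld=0$ in case of an error. We use a random access machine with words of logarithmic length. The \emph{size} of a parser is the number of words it occupies before the input is read. Throughout, $K:=\max\{k,1\}$.

Section 3 extracts what we need from the $LR(k)$-property. Section 4 describes the parser and proves it correct, and Section 5 implements it. Section 6 contains the lower bounds.

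\section{The Stack of an $LR(k)$-Parser}

A node of a parse tree \emph{ends at} $p$ if exactly $p$ terminal leaves lie in its subtree or to the left of it. The nodes which end at positions $\le t$ form an ordered forest, the \emph{$t$-forest} of the tree. The first lemma restates the determinism of $LR(k)$-parsing.

\begin{lem}\label{forest}
If the yields of two parse trees of an $LR(k)$-grammar have a common prefix of length $t+K$, then the trees have the same $t$-forest.
\end{lem}
\Proof Write the yields as $uvy$ and $uvy'$ with $|u|=t$ and $|v|=K$. A reversed rightmost derivation creates the inner nodes in postorder, hence those of the $t$-forest first. Suppose that both derivations have so far made the same reductions, all ending at positions $\le t$. They have then reached sentential forms $\delta vy$ and $\delta vy'$.

Assume that the next reduction of one of them, say the first, also ends at a position $\le t$. Then $\delta=\alpha\beta u'$ with $u'\in\Sigma^*$, and this reduction replaces $\beta$ by some $A$. Since $v\ne\eps$, the second form is not $S$, so it is reduced further. As $FIRST_k(u'vy)=FIRST_k(u'vy')$, the result is $\alpha Au'vy'$. So the next reductions agree, and the lemma follows by induction. \QED

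\begin{lem}\label{normal}
From an $LR(k)$-grammar $G$ one can compute in time $O(|G|)$ a reduced unambiguous grammar $G'$ for $L(G)\$$, where $\$$ is a new terminal, such that all productions have the form $A\to X$ or $A\to XY$ and the conclusion of Lemma \ref{forest} holds for $G'$. From the tree of $x\$$ in $G'$, the reversed rightmost derivation of $x$ in $G$ can be output in time $O(1+|x|+ld)$.
\end{lem}
\Proof First add a start symbol $S'$ and the production $S'\to S\$$. This preserves the conclusion of Lemma \ref{forest}: if the common prefix contains $\$$, the trees are equal, and otherwise the lemma applies to the subtrees of $S$.

Next replace each production $A\to X_1\ldots X_r$ with $r\ge3$ by $A\to X_1A_2$, $A_2\to X_2A_3,\ldots,A_{r-1}\to X_{r-1}X_r$, with new nonterminals $A_i$. Each new node ends where its $A$-node ends. So the new $t$-forest is determined by the old one.

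Finally compute the nonterminals which derive $\eps$, and record for each the first production of its unique tree with empty yield. For each $A\to XY$, add $A\to X$ if $Y\der\eps$ and add $A\to Y$ if $X\der\eps$, recording the origin of the new production. Delete the $\eps$-productions and reduce the grammar. On trees, this deletes the subtrees with empty yield. This operation is a bijection, because these subtrees are unique, and it changes no end position. So unambiguity and the conclusion of Lemma \ref{forest} are preserved.

Every step takes linear time. The recorded information lets us traverse the original tree in postorder in time linear in its size. \QED

Until the end of Section 5, all symbols, productions and trees are those of $G'$. The input is $a_1\ldots a_n$ with $a_n=\$$. We write $(X,i,p)$ for a node with label $X$ whose leaves have the numbers $i+1,\ldots,p$. This node \emph{starts at} $i$. If two nodes share a leaf, then one is an ancestor of the other. By unambiguity, a chain of unit productions has length $O(|G|)$.

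A \emph{$j$-tree} is a parse tree whose yield begins with $a_1\ldots a_j$. The position $j$ is \emph{viable} if a $j$-tree exists. If $t+K$ is viable, then all $(t+K)$-trees have the same $t$-forest. We call it the \emph{stack at $t$} and denote its roots by
$$(Z_1,b_0,b_1),\ldots,(Z_m,b_{m-1},b_m),\qquad 0=b_0<\ldots<b_m=t.$$
The stack at $0$ is empty.

We define inductively when a symbol is \emph{expected after} a string $\gamma$ of symbols. The symbol $S'$ is expected after $\eps$. If $A$ is expected after $\gamma$ and $A\to X$ or $A\to XY$ is a production, then $X$ is expected after $\gamma$; in the second case, $Y$ is expected after $\gamma X$. Since $G'$ is reduced, we have the following fact.
\begin{itemize}
\item[(F)] Let the terminal $a$ be expected after $X_1\ldots X_r$, and let derivation trees of terminal words from $X_1,\ldots,X_r$ be given. Then some parse tree has a leaf $a$ such that the maximal subtrees to the left of this leaf are exactly the given trees.
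\end{itemize}
Let $E_h$ be the set of symbols expected after $Z_1\ldots Z_h$. This is essentially a state of the $LR(0)$-automaton. The set $E_0$, and the set $E_h$ given $E_{h-1}$ and $Z_h$, can be computed in time $O(|G|)$ by a graph search.

\begin{lem}\label{stack}
Let $T$ be a $(t+K)$-tree, or any parse tree if $t=0$.
\begin{itemize}
\item[a)] Every node $(A,i,p)$ of $T$ with $i\le t<p$ starts at some $b_h$. If it has a left child ending at a position $\le t$, then this child is $(Z_{h+1},b_h,b_{h+1})$.
\item[b)] Every node of $T$ which starts at $b_h$ has its label in $E_h$.
\end{itemize}
\end{lem}
\Proof a) If $b_{h-1}<i<b_h$, then the node shares a leaf with $(Z_h,b_{h-1},b_h)$ although neither contains the other, which is impossible. A left child as described belongs to the $t$-forest while its parent does not. Hence it is a root of the stack.

b) We use induction on $h$. The nodes starting at $b_h$ form a chain of first children, so it suffices to consider the topmost one. For $h=0$ it is the root. For $h>0$ it is the right child of a node $(A,i,p)$ with $i<b_h<p$. This node lies in no tree of the stack, so $p>t$. By a), its left child is $(Z_h,b_{h-1},b_h)$. By induction $A\in E_{h-1}$, and the claim follows. \QED

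\section{The Construction of the Parser}

The parser works in \emph{phases} $t=0,K,2K,\ldots$. Phase $t$ begins with the stack at $t$ and the sets $E_0,\ldots,E_m$. It processes $a_{t+1},\ldots,a_{t+2K}$ and computes the stack at $t+K$. For $t>0$, the first $K$ of these symbols have been read in the previous phase and are kept in a buffer.

During a phase the parser maintains a position $c$, initially $t$, and an index $h$, initially $m$. For $t<p\le c$ it keeps three kinds of sets.

The \emph{chart} consists of the sets
$$D(i,p):=\{X\mid X\der a_{i+1}\ldots a_p\},\qquad t<i<p.$$
The \emph{row} $R_h$ consists of sets $R_h(p)$ of symbols which derive $a_{b_h+1}\ldots a_p$. Only the row of the current index $h$ is stored. Rows are filled by the following rules, where $t<s<p$.
\begin{itemize}
\item[(R1)] $a_{t+1}\in R_m(t+1)$.
\item[(R2)] If $A\to X$ and $X\in R_h(p)$, then $A\in R_h(p)$.
\item[(R3)] If $A\to XY$, $X\in R_h(s)$ and $Y\in D(s,p)$, then $A\in R_h(p)$.
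\item[(R4)] If $A\to Z_{h+1}Y$ and $Y\in R_{h+1}(p)$, then $A\in R_h(p)$.
\end{itemize}
The sets $Q(p)$ contain symbols known to be possible after $a_1\ldots a_p$. We put $Q(t):=E_m$. For $p>t$ they are filled by the following rules, and nothing is removed from them during the phase.
\begin{itemize}
\item[(Q1)] If $A\to X$ or $A\to XY$, and $A\in Q(p)$, then $X\in Q(p)$.
\item[(Q2)] If $A\to XY$, $A\in Q(s)$ and $X\in D(s,p)$, then $Y\in Q(p)$.
\item[(Q3)] If $A\to XY$, $A\in E_h$ and $X\in R_h(p)$, then $Y\in Q(p)$.
\end{itemize}

Two operations change these sets. {\sc Extend} increases $c$ by one. It then computes the sets $D(i,c)$, the set $R_h(c)$ by (R1)--(R3), and the set $Q(c)$ by (Q1)--(Q3). {\sc Descend} decreases $h$ by one. It then computes the new row by (R2)--(R4), discards the old row, and closes all sets $Q(p)$ under (Q1)--(Q3).

\medskip
\noindent{\bf Algorithm} {\sc Phase}$(t)$
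\begin{tabbing}
AAA\=AA\=AA\=\kill
(1)\>{\bf for} $j:=t+1$ {\bf to} $t+2K$ {\bf do}\\
\>\>take $a_j$ from the buffer, or read it if it is new;\\
\>\>{\bf while} $a_j\notin Q(j-1)$ {\bf do}\\
\>\>\>{\bf if} $h=0$ {\bf then} stop with ``error at $j$'' {\bf else} {\sc Descend} {\bf fi}\\
\>\>{\bf od};\\
\>\>{\bf if} $a_j=\$$ {\bf then} output the derivation and stop {\bf fi};\\
\>\>{\sc Extend}\\
\>{\bf od};\\
(2)\>compute the stack at $t+K$ and its sets $E_h$.
\end{tabbing}
Step (2) and the output are described in Section 5. In this section we assume that every phase begins with the correct stack.

Every $Y\in Q(p)$ with $p>t$ has a \emph{witness}. This consists of an index $g\ge h$, positions $t<p_1<\ldots<p_r=p$, a symbol $X_1$ which has been put into $R_g(p_1)$, and symbols $X_i\in D(p_{i-1},p_i)$ for $2\le i\le r$, such that
$$Y\mbox{ is expected after }Z_1\ldots Z_gX_1\ldots X_r.$$
Indeed, (Q3) creates a witness, (Q2) lengthens one, and (Q1) passes one on. By (F), the relation $a_j\in Q(j-1)$ therefore implies that $j$ is viable. This also holds for $j=t+1$.

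For the converse, call a tree \emph{admissible} if its yield begins with all input symbols read so far. An admissible tree was admissible at all earlier times, and Lemma \ref{stack} applies to it. A \emph{test} is an evaluation of the condition of the while-loop. At a test we have $c=j-1$.

\begin{lem}\label{inv}
At every test, each admissible tree $T$ has the following properties.
\begin{itemize}
\item[a)] If $(X,b_h,p)$ is a node of $T$ and $t<p\le c$, then $X\in R_h(p)$.
\item[b)] If $a_{c+1}\notin Q(c)$, then $T$ has a node $(X,i,p)$ with $i<b_h$ and $t<p\le c$.
\end{itemize}
\end{lem}
\Proof We use induction over the tests of the phase. For $h<g\le m$, let $c_g$ be the value of $c$ at the test which caused the descent from $g$ to $g-1$. By b) for that test, $T$ has a node $(X,i,p)$ with $i<b_g\le t<p\le c_g$. Every node starting at $b_g$ shares a leaf with this node and hence is a descendant of it. Therefore,
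\begin{equation}\label{dead}
\mbox{for $g>h$, every node of $T$ starting at $b_g$ ends at a position $\le c_g$.}
\end{equation}

a) We use induction on the height of the node. A leaf is covered by (R1), a node with one child by (R2), and a node whose left child ends after $t$ by (R3). In the remaining case, Lemma \ref{stack}a shows that the children are $(Z_{h+1},b_h,b_{h+1})$ and some $(Y,b_{h+1},p)$. By (\ref{dead}), $p\le c_{h+1}$. So $Y\in R_{h+1}(p)$ held at the test which caused the descent from $h+1$, and this descent applied (R4).

b) Suppose that $T$ has no such node. We show by induction on $p=t,\ldots,c$ that each node starting at $p$ has its label in $Q(p)$. For $p=c$ this gives $a_{c+1}\in Q(c)$.

For $p=t$, apply Lemma \ref{stack}b. Let $p>t$. By (Q1), it suffices to consider the topmost node starting at $p$. It is the right child of a node with a production $A\to XY$ and a left child $(X,i,p)$.

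\smallskip\noindent{\em Case 1:} $i>t$. Then $X\in D(i,p)$, and $A\in Q(i)$ by induction. So (Q2) gives $Y\in Q(p)$.

\smallskip\noindent{\em Case 2:} $i\le t$. By Lemma \ref{stack}, $i=b_g$ for some $g$, and $A\in E_g$. Our supposition gives $g\ge h$. If $g=h$, then a) and (Q3) yield $Y\in Q(p)$. If $g>h$, then $p\le c_g$ by (\ref{dead}). Hence a) and (Q3) yielded $Y\in Q(p)$ already at the test which caused the descent from $g$. \QED

If the parser reports an error, then $b_h=0$, so by Lemma \ref{inv}b there is no admissible tree. We have seen that the parser never gets past a position which is not viable. Hence it reports an error exactly at the first such position, before reading any further symbol. If there is none, it reaches $\$$ and accepts.

One phase can descend through the whole stack, but the total number of descents is small.

\begin{lem}\label{desc}
On every input, {\sc Descend} is called at most $3n$ times.
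\end{lem}
\Proof Let $\rho$ be the largest viable position and let $T$ be a $\rho$-tree. Once an erroneous symbol has been read, at most $n$ descents follow. During every other descent, $T$ is admissible.

Consider such a descent from $g$ to $g-1$ in phase $t$, and charge it to the input position $b_g$. By Lemma \ref{inv}b, $T$ has a node $(X,i,p)$ with $i<b_g<p<t+2K$. If a phase $t'\ge t+2K$ is started, then $t'+K\le\rho$, so its stack is the $t'$-forest of $T$. This forest contains $(X,i,p)$. Hence the charged position is no longer a boundary of the stack and is not charged in phase $t'$. Thus every position is charged in at most two phases, and at most once in each. \QED

\section{The Implementation of the Parser}

Let $W:=\min\{2K,n\}$, so that $c-t\le W$. We show that a phase with $d$ descents takes time
\begin{equation}\label{phase}
O(W^2|G|+dW|G|).
\end{equation}
Each set is an array indexed by the symbols. With each entry we record the production and the premises which first produced it. For every symbol $X$ and position $s$ of the chart, we keep the list of all $i$ with $X\in D(i,s)$ and the list of all $p$ with $X\in D(s,p)$.

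\subsection{Extending and descending}

{\sc Extend} puts $a_c$ into $D(c-1,c)$ if $c-1>t$. Then it treats $s=c-1,\ldots,t+1$ in this order. It closes $D(s,c)$ under unit productions. For each production $A\to XY$ with $Y\in D(s,c)$, it runs through the list of all $i$ with $X\in D(i,s)$ and inserts $A$ into $D(i,c)$. Two insertions of the same symbol into the same set would describe two trees for the same word. By unambiguity there are therefore only $O(W|G|)$ insertions. The sets $R_h(c)$ and $Q(c)$ are obtained by trying every production with every $s$ and then closing under (R2) and (Q1). So {\sc Extend} takes time $O(W|G|)$.

{\sc Descend} first applies (R4) for all $p$. Then it treats $s=t+1,\ldots,c$ in this order. It closes $R_h(s)$ under (R2). For each production $A\to XY$ with $X\in R_h(s)$, it runs through the list of all $p$ with $Y\in D(s,p)$ and inserts $A$ into $R_h(p)$. Again no entry is inserted twice. Hence the new row, and the application of (Q3) to it, cost $O(W|G|)$.

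Whenever a symbol $A$ newly enters a set $Q(s)$ during a descent, we apply (Q1) and (Q2) to all productions of $A$ and all $p$. This happens at most once per phase for each pair $(A,s)$. So it costs $O(W^2|G|)$ for the whole phase.

\subsection{The next stack}

In step (2) we have $a_j\in Q(j-1)$ for $j=t+2K$. Following the recorded premises, we find a witness $Z_1\ldots Z_gX_1\ldots X_r$ in time $O(W|G|)$. Note that $m-g\le d$. By (F), the trees of these symbols are the maximal subtrees to the left of leaf $j$ in some $j$-tree. By Lemma \ref{normal}, their nodes ending at positions $\le t+K$ form the stack at $t+K$. It does not matter which witness was found.

The trees of $Z_1,\ldots,Z_g$ are present, and those of $X_2,\ldots,X_r$ are read from the chart. For $X_1$ we need the discarded rows. We recompute $R_m,R_{m-1},\ldots,R_g$ for all $t<p\le c$ by (R1)--(R4), at cost $O(W|G|)$ each. The recomputed rows contain the earlier ones, so $X_1\in R_g(p_1)$. We follow the premises from this entry until (R1) is reached. Each step stays in the same row or moves to the row with the next larger index. A second child, if there is one, is a tree of the old stack or is read from the chart. The trees of the old stack are linked, not copied. Hence $O((d+W)|G|)$ nodes are created.

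The rows are used in the order opposite to that of their computation. To save space, let $w:=c-t$ and store only every $w$-th row, beginning with $R_m$. When a group of $w$ consecutive rows is needed, compute it once more from its stored row. This doubles the time and uses space
$$O((d/w+1+w)\,w|G|)=O((n+W^2)|G|).$$

The new stack consists of an initial part of the old one and at most $K$ trees ending after $t$. Only the latter need new sets $E_h$. All nodes ending after $t+K$ are released. This proves (\ref{phase}).

The output is obtained in the same way. The symbol $\$$ can be expected only after $S$ or after $\eps$. So, unless the input is just $\$$, its witness is $X_1=S$. We build the tree of $X_1$ as above and apply Lemma \ref{normal}.

There are at most $n/K+1$ phases. By (\ref{phase}) and Lemma \ref{desc}, together they take time $O(W|G|n)$. The stack with its trees and its sets $E_h$ occupies $O(|G|n)$ words, and the chart occupies $O(W^2|G|)$ words. This establishes our first main result.

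\begin{theo}\label{upper}
Given $k\ge0$ and an $LR(k)$-grammar $G$, one can construct in time $O(|G|)$ a deterministic parser for $G$ such that the following holds, with absolute constants.
\begin{enumerate}
\item Its size is $O(|G|)$.
\item It reads the input once from left to right and stops as soon as the part read cannot be continued to a correct input.
\item Its working space is $O(|G|(n+k^2))$.
\item Its parsing time is $O(ld+(k+1)|G|n)$.
\end{enumerate}
\end{theo}

The size is optimal. The grammars $S\to x$, where $x$ is a permutation of $m$ terminals, generate $m!$ different languages. So one of their parsers needs $\Omega(m\log m)$ bits, that is, $\Omega(m)$ words.

\section{The Lower Bounds}

SETH states that for every $\delta>0$ there is a clause width for which satisfiability of CNF formulas with $v$ variables has no randomized algorithm with running time $O(2^{(1-\delta)v})$.

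A \emph{program} $\Pi$ on $v$ Boolean variables has five states, among them an initial state $q_0$ and an accepting state $q_+$, and a sequence of $M\ge v$ instructions. Each instruction reads one fixed variable and determines the next state from its value and the current state. We use two known results.
\begin{itemize}
\item Every Boolean formula can be converted in polynomial time into a program which accepts exactly its satisfying assignments (Spira \cite{Sp} and Barrington \cite{Ba}).
\item By adding random parity constraints to a satisfiable formula, one obtains in polynomial time a formula on the same $v$ variables which has exactly one satisfying assignment with probability $\Omega(1/v)$ (Valiant and Vazirani \cite{VV}).
\end{itemize}
Consequently, SETH fails if the following statement is true.
\begin{itemize}
\item[(U)] For some $\delta>0$ one can decide in time $2^{(1-\delta)v}M^{O(1)}$ whether a program accepts an assignment, given the promise that it accepts at most one.
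\end{itemize}
To see this, make $O(v)$ independent trials and cut each off at the time bound. The promise can be violated only if the given formula is satisfiable, so such trials do no harm. In fact, (U) would speed up satisfiability of arbitrary Boolean formulas. All results below hold under the weaker hypothesis that this is impossible. By repetition, they also apply to randomized algorithms with bounded error.

\begin{lem}\label{short}
A reduced unambiguous grammar is $LR(k)$ if $|w|<k$ for all its right sentential forms $\alpha Aw$ with $A\in N$ and $w\in\Sigma^*$.
\end{lem}
\Proof In the definition of $LR(k)$, the equation $FIRST_k(w)=FIRST_k(y)$ now forces $w=y$. By unambiguity, $\alpha\beta w$ has only one rightmost derivation, so $\alpha Aw=\gamma Bx$. Unambiguity also excludes $S\stackrel{+}{\Rightarrow}S$. \QED

\subsection{Recognition}

We split the variables into groups, as in \cite{Wi}. One group is written in the input, one is stored in the nonterminals, and two are represented by positions in the input. Representing assignments by positions is familiar from compressed strings; see e.g.\ \cite{ABBK}. To obtain unambiguity, we adapt the device of Hartmanis \cite{Ha} of checking the odd and the even pairs of neighbouring blocks by two different grammars. Here the two checks are made by two different trees of the same grammar.

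\begin{lem}\label{red}
Let $\Pi$ accept at most one assignment, and let $v=e+2\ell+g$ with $e,\ell\ge1$ and $g\ge0$. In time $2^gM^{O(1)}$ one can construct an unambiguous grammar $G_\Pi$ over $\{a,0,1,\#\}$ all of whose words have length at most $2^\ell M^{O(1)}$. For each $x\in\{0,1\}^e$ one can construct in time $2^\ell M^{O(1)}$ a word $w_x$ such that $w_x\in L(G_\Pi)$ if and only if $\Pi$ accepts $(x,z)$ for some $z$.
\end{lem}
\Proof Put $r:=2\ell+g$ and $d:=2^\ell-1$. Write $z=z_1\ldots z_r=(\alpha,\beta,\gamma)$, where $\gamma\in\{0,1\}^g$ and $\alpha,\beta\in\{0,\ldots,d\}$ are numbers of $\ell$ bits. A \emph{piece} with \emph{offset} $\alpha$ and \emph{content} $x\in\{0,1\}^e$ is a word of one of three forms:
$$\begin{array}{ll}
\mbox{single:}& a^{d-\alpha}\,x\,a^\alpha,\\
\mbox{0-double:}& a^{d-\alpha}\,x\,a^d\,x^R\,a^\alpha,\\
\mbox{1-double:}& a^{d-\alpha}\,x^R\,a^d\,x\,a^\alpha.
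\end{array}$$

\noindent{\em Runs.} Let $J:=r(M+1)$. A \emph{run} consists of a string $\gamma\in\{0,1\}^g$, bits $b_1,\ldots,b_r$, pairs of pieces $(u_1,u_1'),\ldots,(u_J,u_J')$, and numbers $f_1,\ldots,f_4\in\{0,\ldots,d\}$. The $i$-th pair \emph{displays} the assignment $(x,\alpha,\beta,\gamma)$, where $x$ and $\alpha$ are the content and the offset of $u_i$, and $\beta$ is the offset of $u_i'$. Different pairs may display different assignments. The pairs are divided into $r$ consecutive \emph{rounds} of $M+1$ pairs, and round $s$ must satisfy the following conditions.
\begin{itemize}
\item[(i)] If $b_s=0$, it consists of $M$ pairs of 0-doubles followed by a pair of singles. If $b_s=1$, it consists of a pair of singles followed by $M$ pairs of 1-doubles.
\item[(ii)] The assignment displayed by the pair of singles has $z_s=b_s$.
\item[(iii)] $\Pi$ accepts if, for each $j$, its $j$-th instruction reads the assignment displayed by the $j$-th pair of doubles.
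\end{itemize}
The \emph{word} of the run is
$$a^{f_1}u_1\ldots u_Ja^{f_2}\ \#\ (a^{f_3}u_1'\ldots u_J'a^{f_4})^R.$$
Its length is at most $2^\ell M^{O(1)}$.

\smallskip\noindent{\em The grammar.} We construct $G_\Pi$ so that its parse trees correspond bijectively to the runs. With $A_0\to a$ and $A_{i+1}\to A_iA_i$, the symbol $A_i$ generates $a^{2^i}$. The productions
$$U_i\to A_iU_{i+1}\mid U_{i+1}A_i\quad(0\le i<\ell),\qquad U_\ell\to C_1$$
choose the bits of an offset. The content is chosen, for $1\le i\le e$, by
$$\begin{array}{lll}
C_i\to0C_{i+1}\mid1C_{i+1},& C_{e+1}\to\eps&\mbox{for a single,}\\
C_i\to0C_{i+1}0\mid1C_{i+1}1,& C_{e+1}\to A_0\ldots A_{\ell-1}&\mbox{for a double.}
\end{array}$$
Prescribing one bit of the offset or of the content amounts to deleting one production. We take a separate copy of these productions for each form and each prescription of at most one bit, and a mirrored copy for the reversed pieces. In each copy, the trees correspond bijectively to the permitted offsets and contents. Moreover, $F\to F_0\ldots F_{\ell-1}$ and $F_i\to A_i\mid\eps$ generate each of $a^0,\ldots,a^d$ exactly once. All this has size $M^{O(1)}$.

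The remaining nonterminals are $S$ and $B[\gamma,i,b,q]$. Here $i$ is the number of the next pair, $b$ is the bit of its round, and $q$ is a state of $\Pi$. We take
$$S\to F\,B[\gamma,1,b,q_0]\,F,\qquad B[\gamma,J+1,0,q_0]\to F\#F.$$
For $i\le J$, the values $i$ and $b$ determine the form of the $i$-th pair and the one variable which (ii) or (iii) inspects in it. For each permitted value $\sigma$ of this variable we take
$$B[\gamma,i,b,q]\to U\,B[\gamma,i+1,b',q']\,U'.$$
Here $U$ generates the pieces of the required form and $U'$ their reversals, and the inspected bit is prescribed to be $\sigma$ on the side which displays it. For a variable of $\gamma$, nothing is prescribed and only the value given by $\gamma$ is permitted. For a pair of singles we require $\sigma=b$.

Let $q''$ be the state after the instruction of this pair, or $q$ for a pair of singles. Inside a round, $(b',q')=(b,q'')$. At the end of a round we require $q''=q_+$, put $q'=q_0$, and allow both values of $b'$, except that $b'=0$ after the last round. The resulting grammar has size $2^gM^{O(1)}$, and choosing a parse tree is the same as choosing a run.

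\smallskip\noindent{\em Unambiguity.} Consider two runs with the same word. The two \emph{halves} of the word are the part before $\#$ and the reversal of the part after $\#$. The binary symbols of a half form $r(2M+1)$ \emph{blocks} of length $e$, whose positions depend only on the word. Consecutive blocks are separated by a \emph{gap} in $a^*$. If two consecutive pieces of a run have the offsets $\alpha$ and $\alpha'$, then the gap between them has length
\begin{equation}\label{gap}
d+\alpha-\alpha'.
\end{equation}
In both runs, round $s$ covers the same blocks $x_0,\ldots,x_{2M}$ of a given half. Let gap $i$ be the one between $x_{i-1}$ and $x_i$. The middles of the doubles are the odd gaps if $b_s=0$, and the even gaps if $b_s=1$. In both cases, the content of each piece is a block with even index.

\smallskip\noindent{\em Case 1:} The runs differ in some bit $b_s$.

Then each of the gaps $1,\ldots,2M$ of round $s$ is the middle of a double in one of the two runs. So in both halves all these gaps have length $d$, and $x_i=x_{i-1}^R$ for $1\le i\le2M$. By (\ref{gap}), within each run all pairs of round $s$ display the same assignment. By (iii), $\Pi$ accepts the assignments of both runs. By (ii), they differ in $z_s$. This contradicts the assumption on $\Pi$.

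\smallskip\noindent{\em Case 2:} The runs agree in all bits $b_s$.

By (ii), they have the same $\gamma$. By (i), corresponding pieces have the same form and cover the same blocks, so they have the same content. By (\ref{gap}), the difference $\Delta$ between the offsets of $u_i$ in the two runs does not depend on $i$. Suppose that $\Delta\ne0$, and let $2^\nu$ be the largest power of two dividing $\Delta$. Then $\nu<\ell$, and for every $i$ the two offsets differ in the bit of weight $2^\nu$. This bit of $\alpha$ is some variable $z_s$. But by (ii), it equals $b_s$ in both runs at the singles of round $s$. Hence $\Delta=0$. The same argument applies to the pieces $u_i'$. So all pieces agree, and then $f_1,\ldots,f_4$ agree as well. The two runs are equal.

\smallskip\noindent{\em The words.} Put
$$w_x:=y\#y^R,\qquad y:=a^d\big((x\,a^d\,x^R\,a^d)^M\,x\,a^d\big)^r.$$
All gaps of $w_x$ have length $d$, and in every round all blocks of even index equal $x$. So in a run with this word all pairs display one assignment $(x,z)$, and $\Pi$ accepts it by (iii). Conversely, an accepted assignment $(x,\alpha,\beta,\gamma)$ gives such a run, with $b_s=z_s$ and $(f_1,f_2,f_3,f_4)=(\alpha,d-\alpha,\beta,d-\beta)$. \QED

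\begin{theo}\label{lower}
Assume SETH, and let $\kappa,\mu,c,\eps>0$ be constants. No algorithm, given $m$, $k\le m^\kappa$ and an $LR(k)$-grammar $G$ with $|G|\le m^\mu$, constructs in time $O(m^c)$ a recognizer for $L(G)$ with running time $O(m^{\kappa+\mu-\eps}\,n)$. This holds already for four terminal symbols.
\end{theo}
\Proof Suppose that there is such an algorithm. We may assume $\eps\le\kappa+\mu$. Choose $\theta>0$ with $\theta\max\{c,2\kappa+\mu\}\le1/2$. Given a program as in (U) with $v$ sufficiently large, apply Lemma \ref{red} with
$$\ell=\lfloor\kappa\theta v\rfloor,\qquad g=\lfloor\mu\theta v\rfloor,\qquad e=v-2\ell-g.$$
If $L(G_\Pi)$ is empty, the answer is no. Otherwise reduce $G_\Pi$. By Lemma \ref{short}, it is $LR(k)$ with $k=2^\ell M^{O(1)}$. Hence $k\le m^\kappa$ and $|G_\Pi|\le m^\mu$ for a suitable $m=2^{\theta v}M^{O(1)}$.

Constructing the grammar and the recognizer takes time $2^{v/2}M^{O(1)}$. Writing and testing all words $w_x$ takes time
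$$2^e\cdot m^{\kappa+\mu-\eps}\cdot2^\ell M^{O(1)}=2^{(1-\eps\theta)v}M^{O(1)}.$$
Thus (U) holds, a contradiction. \QED

For example, $\kappa=1$ and a sufficiently small $\mu$ exclude the time $k^{1-\eps}|G|^{O(1)}n$. Exchanging the roles excludes $k^{O(1)}|G|^{1-\eps}n$, and $\kappa=\mu=1$ excludes $O((k+|G|)n)$.

\begin{cor}\label{unamb}
Assume SETH. For no constants $c,\eps>0$ can one decide in time $O(|G|^cn^{2-\eps})$ whether a given unambiguous grammar $G$ generates a given word of length $n$.
\end{cor}
\Proof Apply Lemma \ref{red} with $g=0$ and $e\in\{1,2\}$. The grammar has size $M^{O(1)}$, and there are at most four words $w_x$, each of length at most $2^{v/2}M^{O(1)}$. So such an algorithm would give (U). \QED

\subsection{Locating the first error}

In Theorem \ref{lower}, $k$ is unbounded and the hard inputs have length about $k$. Both restrictions disappear for parsers which, like ours, report the position of the first error. Such a parser decides whether its input is a prefix of a word of $L(G)$. Unambiguity is now easier to achieve, since the grammar can write down its choices behind this prefix.

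\begin{theo}\label{prefix}
Assume SETH, and let $0\le\kappa\le1$ and $\mu,\eps>0$ be constants. No algorithm, given $n$, $k\le n^\kappa$, an $LR(k)$-grammar $G$ with $|G|\le n^\mu$ and a word $w$ with $|w|\le n$, decides in time $O(n^{1+\kappa+\mu-\eps})$ whether $w$ is a prefix of a word of $L(G)$.
\end{theo}
\Proof Let $\theta:=1/(1+\kappa+\mu)$, $\ell:=\lfloor\kappa\theta v\rfloor$, $g:=\lfloor\mu\theta v\rfloor$ and $e:=v-\ell-g\le\theta v+2$. Split an assignment for $\Pi$ into parts $\alpha,\beta,\gamma$ of $e,\ell,g$ bits. Define $x_\alpha\in\{0,1\}^M$ as follows: its $j$-th bit is the value read by instruction $j$ if that variable belongs to $\alpha$, and $0$ otherwise. Define $y_\beta$ in the same way.

\smallskip\noindent{\em Case 1:} $\kappa>0$.

Let $\Gamma:=\{0,1,\#_1,\ldots,\#_e\}$. Put $\Lambda_\alpha:=x_\alpha$, and $\Lambda_\pi:=\Lambda_{\pi0}\,\#_h\,\Lambda_{\pi1}$ for bit strings $\pi$ of length $e-h$, $1\le h\le e$. Let $\Lambda$ be the word belonging to the empty string $\pi$. The input is
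$$w:=\Lambda\;y_{2^\ell-1}^R\ldots y_1^R\,y_0^R\;\diamond.$$
Let $B_i$ generate $\{0,1\}^{M2^i}$ unambiguously, by repeated doubling. The grammar has the start symbol $N_e$ and the further productions
$$\begin{array}{ll}
N_h\to N_{h-1}0\mid N_h'1&(1\le h\le e),\\
N_h'\to\sigma N_h'\mid\#_hN_{h-1}&(\sigma\in\Gamma\setminus\{\#_h\}),\\
N_0\to C[\gamma,1,q_0]\,H_0\,\gamma&(\gamma\in\{0,1\}^g),\\
C[\gamma,j,q]\to\sigma\,C[\gamma,j+1,q']\,\tau&(1\le j\le M,\ \sigma,\tau\in\{0,1\}),\\
C[\gamma,M+1,q_+]\to I,\quad I\to\sigma I\mid\eps&(\sigma\in\Gamma),\\
H_i\to H_{i+1}0\mid B_iH_{i+1}1,\quad H_\ell\to\diamond&(0\le i<\ell).
\end{array}$$
Here $q'$ is the state which instruction $j$ produces from $q$. The value of its variable is $\sigma$, is $\tau$, or is taken from $\gamma$, according to the part to which the variable belongs.

The choices at $N_e,\ldots,N_1$ define $\alpha$, and those at the $H_i$ define $\beta$. The symbols after $\diamond$ record $\beta$, $\gamma$ and $\alpha$. They determine the whole tree: each $N_h'$ skips to the next $\#_h$, the $C$-symbols generate $M$ bits on either side, $H_0$ generates $\beta M$ bits before $\diamond$, and $I$ generates the rest. So the grammar is unambiguous. At most $2^\ell M+v+1$ terminals follow the last nonterminal of a right sentential form. By Lemma \ref{short}, the reduced grammar is $LR(k)$ for $k=2^\ell M+v+2$.

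In a word with prefix $w$, the choices $\alpha$ and $\beta$ make the $C$-symbols generate exactly $x_\alpha$ and $y_\beta^R$. Hence $w$ is a prefix of a generated word if and only if $\Pi$ accepts some $(\alpha,\beta,\gamma)$.

\smallskip\noindent{\em Case 2:} $\kappa=0$, so that $\ell=0$.

Let $w$ be the concatenation of all words $x_\alpha\#$, followed by $\diamond$. For each $\gamma$, a deterministic finite automaton with $O(M)$ states runs $\Pi$ on every block of a word in $(\{0,1\}^M\#)^*$ and remembers whether some block was accepted. Take the right-linear grammar which chooses $\gamma$, simulates this automaton, and ends with $\diamond\gamma$ in an accepting state. It is unambiguous, and after reduction it is $LR(1)$ by Lemma \ref{short}. Again $w$ is a prefix of a generated word if and only if $\Pi$ accepts some assignment.

\smallskip
In both cases, an empty language means that the answer is no. Otherwise we have $|G|\le2^gM^{O(1)}$ and $|w|\le(2^e+2^\ell)(M+1)$. So the conditions of the theorem hold for a suitable $n=2^{\theta v}M^{O(1)}$. The construction takes time $2^{\theta\max\{1,\mu\}v}M^{O(1)}$, where $\theta\max\{1,\mu\}<1$. The supposed algorithm takes time $2^{(1-\eps\theta)v}M^{O(1)}$. This gives (U). \QED

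The grammar of Case 1 also shows why Theorem \ref{upper} does not follow from \cite{Leo}. Keep only the productions of $N_h$ and $N_h'$ for $h\ge1$ and those of $I$, and add $N_0\to I\diamond$. This is an $LR(e+2)$-grammar of size $O(e^2)$. While Earley's algorithm reads a string of zeros following $\Lambda$, each of its sets contains the item $[N_0\to I\cdot\diamond]$ with $2^e$ different origins. Leo's algorithm uses no lookahead and does not omit items which wait for a terminal. So it spends time $\Omega(2^e)$ on each of these zeros.

\section{Conclusion}

Every $LR(k)$-grammar has a one pass parser of size $O(|G|)$ which, apart from the output, spends amortized time $O((k+1)|G|)$ per input symbol. The size is optimal. Under SETH, the time cannot be improved polynomially by any parser generator which runs in polynomial time. The following questions are not settled here.
\begin{enumerate}
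\item Does Theorem \ref{prefix} hold for mere recognition when $k$ is constant, or when $n$ is much larger than $k$? By Lemma \ref{short}, recognition for $k=1$ includes the acceptance problem for unambiguous finite automata \cite{CPRM}.
\item Can the term $k^2|G|$ be removed from the working space?
\item Does Corollary \ref{unamb} hold for one fixed unambiguous grammar? Our grammar depends on the program $\Pi$.
\end{enumerate}

\end{document}
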